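\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\e}{\varepsilon}
\newcommand{\la}{\lambda}
\newcommand{\pa}{\partial}
\newcommand{\GN}{\mathcal G}
\newcommand{\LD}{\mathcal L}
\newcommand{\av}[1]{\langle #1\rangle}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\sgn}{sgn}

\title{Vanishing viscosity limit for Temple class systems in 1-d\\ with large data and non-commuting viscosity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study $u_t+f(u)_x=\e(B(u)u_x)_x$ for an $n\times n$ Temple system whose fields are genuinely nonlinear or linearly degenerate. The matrix $B$ is asked to dissipate one convex entropy and to preserve the state space. It need not commute with $Df$. For bounded initial data, with no smallness assumption and no bound on the total variation, we prove that global solutions exist and that the whole family converges strongly to the entropy solution. In particular the limit does not depend on $B$. Explicit examples show that this is false if a field has an inflection point or if strict hyperbolicity is dropped. As applications we obtain the large data limit in multicomponent chromatography, both for Maxwell--Stefan diffusion and for mass action kinetics, with arbitrary coefficients.
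\end{abstract}

\section{Introduction}
We study the limit $\e\to0$ in the Cauchy problem
\begin{equation}\label{visc}
u_t+f(u)_x=\e(B(u)u_x)_x,\qquad u(0,x)=\bar u(x),\qquad t>0,\ x\in\R,
\end{equation}
whose formal limit is
\begin{equation}\label{hyp}
u_t+f(u)_x=0.
\end{equation}
The unknown takes values in a compact convex polytope $K\subset\R^n$ with non-empty interior $\Omega$. We write $K=\bigcap_\alpha\{\ell_\alpha\ge0\}$, with one affine function $\ell_\alpha$ for each facet. The flux $f$ is smooth near $K$, and $A=Df$ satisfies the following conditions.
\begin{description}
\item[($\mathcal H_A1$)] (Temple class.) There are a homeomorphism $w:K\to\prod_{i=1}^n[a_i,b_i]$ and non-constant affine functions $\phi_{i,k}(u)=l_i(k)\cdot u-p_i(k)$, smooth in $k\in[a_i,b_i]$, with the following properties for $u\in K$ and $a_i<k<b_i$. We have $\sgn\phi_{i,k}(u)=\sgn(w_i(u)-k)$. If $w_i(u)=k$, then $\pa_k\phi_{i,k}(u)<0$ and $l_i(k)A(u)=\la_i(u)l_i(k)$.
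\item[($\mathcal H_A2$)] In $\Omega$ we have $\la_1<\dots<\la_n$. Each field is either genuinely nonlinear, $\inf_\Omega\pa\la_i/\pa w_i>0$, or linearly degenerate, $\pa\la_i/\pa w_i\equiv0$. We write $i\in\GN$ and $i\in\LD$ respectively.
\end{description}
Thus the $w_i$ are Riemann invariants with flat level sets, and they form smooth coordinates in $\Omega$; see \cite{Temple,Serre}. Eigenvalues may coincide on $\pa K$, as they do in chromatography. Next we fix one entropy and state the conditions on the viscosity.
\begin{description}
\item[($\mathcal H_\eta$)] The pair $(\eta,q)$ satisfies $Dq=D\eta\,A$ and $D^2\eta\ge c_0\mathbb I_n$ in $\Omega$, with $c_0>0$. Moreover $\eta=\eta_0+\sum_\alpha\kappa_\alpha\ell_\alpha\log\ell_\alpha$, where $\eta_0$ is smooth near $K$ and $\kappa_\alpha\ge0$ are constants.
\item[($\mathcal H_B1$)] $B$ is Lipschitz on $K$, and $D^2\eta(u)(B(u)\xi,\xi)\ge c_0|\xi|^2$ for $u\in\Omega$, $\xi\in\R^n$.
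\item[($\mathcal H_B2$)] On the facet $K\cap\{\ell_\alpha=0\}$, the normal $D\ell_\alpha$ is a left eigenvector of $B$ with positive eigenvalue.
\end{description}
The logarithmic terms are optional; they allow for mixing entropies. Condition ($\mathcal H_B2$) is the condition of Chueh, Conley and Smoller \cite{CCS} for the invariance of $K$. Inside $K$, no relation is imposed between the eigenvectors of $A$ and those of $B$.

For $B=\mathbb I_n$, the viscous approximation of Temple systems goes back to Serre \cite{Serre87}. For data of small total variation, Bianchini and Bressan proved uniform BV bounds and convergence, first for systems with straight rarefaction curves \cite{BB1} and then for all strictly hyperbolic systems \cite{BB2}. General viscosity matrices are listed as an open problem in \cite{Bressan}. Haspot and Jana treated nonlinear matrices satisfying $AB=BA$, for straight rarefaction curves in \cite{HJ1} and in general in \cite{HJ2}, again for small total variation. See also \cite{HJ3} for Oleinik estimates obtained by vanishing viscosity. Chen, Kang and Vasseur \cite{CKV} obtained the small BV solutions of the barotropic Euler system as limits of Navier--Stokes flows.

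The inviscid theory of Temple systems needs no smallness. A semigroup exists for large BV data \cite{BaB} and for $L^\infty$ data \cite{BG,Bianchini}. It is natural to ask whether physical viscosities select this semigroup. Compensated compactness \cite{DiPerna,JPP,Serre} does not answer this question. For genuinely nonlinear fields it produces a weak solution along a subsequence, but for a non-commuting $B$ it gives no sign to the production of most convex entropies. For linearly degenerate fields it does not by itself exclude oscillations. One entropy inequality is known to be enough for a convex scalar law \cite{Panov,DOW}. In a system, however, the dissipation in one family could pay for a non-entropic wave in another, and Section \ref{sec:counter} shows that this really occurs when ($\mathcal H_A2$) fails. We prove that under the above hypotheses it never occurs.

The results are stated in the next two subsections. Section \ref{sec:outline} describes the method and the algebraic facts it uses. Viscous solutions are constructed in Section \ref{sec:par}. Sections \ref{sec:int} and \ref{sec:ent} show that one entropy inequality forces all the others in the limit. The limit is identified in Sections \ref{sec:comp} and \ref{sec:vv}, and Section \ref{sec:appl} contains applications and counterexamples.

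\subsection{Main result}
By a \emph{solution} of \eqref{visc} we mean a distributional solution $u\in C([0,\infty);L^2_{loc})$ with values in $K$ and with $u_x\in L^2_{loc}([0,\infty)\times\R)$.

By ($\mathcal H_A1$), the function $l_i(k)\cdot f$ has a constant value $d_i(k)$ on the convex set $\{w_i=k\}$. Put $\psi_{i,k}=l_i(k)\cdot f-d_i(k)$. An \emph{entropy solution} of \eqref{hyp} is a weak solution $u\in C([0,\infty);L^1_{loc})$ with values in $K$ such that
\begin{equation}\label{kruz}
|\phi_{i,k}(u)|_t+\big(\sgn(\phi_{i,k}(u))\,\psi_{i,k}(u)\big)_x\le0\qquad\text{for all $i$ and all }k\in(a_i,b_i).
\end{equation}
These entropies generate all convex ones, by the proof of Lemma \ref{alg}(d) below. Let $\mathcal D$ be the set of measurable functions on $\R$ with values in some compact subset of $\Omega$.

\begin{theorem}\label{main}
Assume $(\mathcal H_A1)$, $(\mathcal H_A2)$, $(\mathcal H_\eta)$, $(\mathcal H_B1)$ and $(\mathcal H_B2)$.
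\begin{enumerate}
\item[(i)] For every $\e>0$ and every measurable $\bar u:\R\to K$, problem \eqref{visc} has a global solution.
\item[(ii)] For every $\bar u\in\mathcal D$, system \eqref{hyp} has exactly one entropy solution $S_t\bar u$ with datum $\bar u$. If $u^\e$ are any solutions of the viscous system with $u^\e(0)\to\bar u$ in $L^1_{loc}$, then
\[
\lim_{\e\to0}\ \sup_{0\le t\le T}\|u^\e(t)-S_t\bar u\|_{L^1(-R,R)}=0\qquad\text{for all }T,R>0.
\]
\item[(iii)] If all fields are genuinely nonlinear, the convergence is uniform in the data. For each compact $K'\subset\Omega$ there is a function $\omega$ with $\omega(0+)=0$ such that every solution of \eqref{visc} with $\bar u:\R\to K'$ satisfies
\[
\|u^\e(t)-S_t\bar u\|_{L^1(x,x+t)}\le t\,\omega(\e/t)\qquad\text{for all }t>0,\ x\in\R.
\]
\end{enumerate}
\end{theorem}

\subsection{Selection of the semigroup by one entropy}
The convergence comes from a criterion in which $B$ does not appear.

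\begin{theorem}\label{crit}
Assume $(\mathcal H_A1)$, $(\mathcal H_A2)$ and $(\mathcal H_\eta)$. Let $u^\e\in C([0,\infty);L^2_{loc})$ take values in $K$ and satisfy the following two conditions.
\begin{description}
\item[($\mathcal V1$)] $u^\e_t+f(u^\e)_x=E^\e_x$, and $\e|u^\e_x|^2+\e^{-1}|E^\e|^2$ is bounded in $L^1_{loc}([0,\infty)\times\R)$.
\item[($\mathcal V2$)] For every non-negative $\chi\in C_c^\infty(\R^2)$,
\[
\liminf_{\e\to0}\Big[\iint_{t>0}\big(\eta(u^\e)\chi_t+q(u^\e)\chi_x\big)\,dx\,dt+\int\eta(u^\e(0,x))\chi(0,x)\,dx\Big]\ge0 .
\]
\end{description}
Suppose that $u^\e(0)\rightharpoonup\bar u\in\mathcal D$ weakly$^*$. Then $u^\e\rightharpoonup S_t\bar u$ weakly$^*$, and $w_i(u^\e)\to w_i(S_t\bar u)$ in $L^1_{loc}([0,\infty)\times\R)$ for $i\in\GN$. If $u^\e(0)\to\bar u$ in $L^1_{loc}$, then $u^\e\to S_t\bar u$ in $L^1_{loc}([0,\infty)\times\R)$.
\end{theorem}

\begin{remark}\label{rem}
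\begin{enumerate}
\item Limits of front tracking satisfy \eqref{kruz}. Hence $S_t$ agrees with the semigroups of \cite{BaB,BG,Bianchini} wherever both are defined.
\item If $\eta$ is smooth, ($\mathcal H_B2$) serves only to keep the solution in $K$. By the chain rule, Theorem \ref{crit} applies to any bounded measurable $B(t,x,u)$ with $D^2\eta\,B\ge c_0$, provided that the solutions stay in $K$. Moreover, a matrix satisfying ($\mathcal H_B1$) also satisfies ($\mathcal H_B2$) after interpolation with $\mathbb I_n$ in an arbitrarily thin layer along $\pa K$.
\item Let $\e=1$ and $\bar u(\pm\infty)=u_\pm\in\Omega$. By rescaling, (ii) shows that $u(t,t\,\cdot)$ converges in $L^1_{loc}$ to the Riemann solution as $t\to\infty$. The waves may have any strength, and no stability of shock profiles is assumed.
\item In contrast with \cite{HJ1}, we need the conservative form, Riemann coordinates and the alternative in ($\mathcal H_A2$). We do not claim BV bounds, uniqueness for fixed $\e$, or an explicit rate.
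\end{enumerate}
\end{remark}

\section{Outline of proof}\label{sec:outline}
Regard the positive and negative parts of $\phi_{i,k}(u)$ as the densities of two kinds of particles. Since $\phi_{i,k}(u)$ is conserved, particles appear or disappear only in pairs, and \eqref{kruz} says that no pair is created. The entropy $\eta$ controls only a weighted sum of the annihilation rates over all $i$ and $k$.

We first show that, in the limit, creation and annihilation in a genuinely nonlinear family take place on countably many Lipschitz curves. On such a curve, annihilation requires inflow from both sides, and creation requires outflow to both sides. The particle speeds are ordered with respect to $(i,k)$, so the two cannot occur together. A separate argument, which uses the viscosity, shows that the linearly degenerate families contribute nothing on a curve. Hence every genuinely nonlinear term of the sum has the sign of the sum. A comparison of Lax--Oleinik type then identifies the weak limit, and what is left of the entropy inequality rules out oscillations.

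We use the following notation. For vector fields $V=(\rho,z)$ and $V'=(\rho',z')$ in the $(t,x)$ plane,
\[
\dv V=\rho_t+z_x,\qquad V\wedge V'=\rho z'-z\rho'.
\]
Fix $\Lambda>\max_{i}\sup_\Omega|\la_i|$, and call $V$ \emph{causal} if $|z|\le\Lambda\rho$. If $V$ is bounded and causal and $\dv V\le0$, then
\begin{equation}\label{cone}
t\mapsto\int_{|x-x_0|<R-\Lambda t}\rho\,dx\quad\text{is essentially non-increasing.}
\end{equation}
A bounded divergence-free field $V$ has a Lipschitz \emph{potential} $Y$, with $Y_x=\rho$ and $Y_t=-z$. It satisfies
\begin{equation}\label{pot}
V'\cdot\nabla Y=V\wedge V'.
\end{equation}
If $\inf\rho>0$, the map $(t,x)\mapsto(t,Y)$ is bi-Lipschitz. In that case a Lipschitz function $\Phi$ with $V\cdot\nabla\Phi\le0$ is non-increasing in time along every level curve of $Y$.

An \emph{affine pair} is a function of the form $(\xi\cdot u+c,\ \xi\cdot f(u)+c')$. An example is $F_{i,k}=(\phi_{i,k},\psi_{i,k})$. We write $F_{i,k}=F^+_{i,k}-F^-_{i,k}$, where $F_{i,k}^\pm=\pm F_{i,k}\mathbf 1_{\{\pm\phi_{i,k}>0\}}$. Finally, let $\bar k_i=(a_i+b_i)/2$, and let the superscript $*$ stand for $+$ when $k\ge\bar k_i$ and for $-$ when $k<\bar k_i$.

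\begin{lemma}\label{alg}
\begin{enumerate}
\item[(a)] We have $\psi_{i,k}(u)=\sigma_i(k,u)\phi_{i,k}(u)$, where $\sigma_i$ is continuous on $[a_i,b_i]\times K$ and $|\sigma_i|\le\Lambda$. If $i\in\GN$, then $\sigma_i$ is strictly increasing in $k$. If $i\in\LD$, then $\sigma_i(k,u)=\la_i(u)$.
\item[(b)] If $i<j$, then $\sigma_i(k,u)\le\sigma_j(k',u)$ for all $k,k',u$.
\item[(c)] If $i\in\LD$, the pairs $F_{i,k}$ span a space of dimension two. It has a basis of the form $(\varrho_i,\la_i\varrho_i)$, $\theta_i(\varrho_i,\la_i\varrho_i)$, with $\varrho_i>0$ and $\theta_i$ smooth on $K$.
\item[(d)] There are an affine pair $F_0$ and continuous functions $g_i>0$ on $(a_i,b_i)$ such that
\begin{equation}\label{rep}
(\eta,q)=F_0+\sum_i\int_{a_i}^{b_i}g_i(k)F^*_{i,k}\,dk .
\end{equation}
The improper integrals converge uniformly on $K$. In particular $q$ is continuous on $K$.
\end{enumerate}
\end{lemma}

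Parts (a) and (d) are essentially classical \cite{JPP,Serre}.

\begin{proof}
(a) Let $u^k$ be the state obtained from $u$ by replacing $w_i$ with $k$. For $u\in\Omega$, the curve $k\mapsto u^k$ lies in $n-1$ hyperplanes with independent normals $l_j$, $j\ne i$. It is therefore an injective parametrization of a segment directed along the $i$-th right eigenvector. Hence
\[
f(u)-f(u^k)=\sigma_i(k,u)(u-u^k),
\]
where $\sigma_i(k,u)$ is the mean of $\la_i$ over $[u,u^k]$. The function $\la_i$ extends continuously to $K$, so these facts persist for $u\in K$. By ($\mathcal H_A2$), so does the strict monotonicity or the constancy of $k\mapsto\la_i(u^k)$. Multiplying by $l_i(k)$ gives (a).

(b) Fix a segment $[u,u^k]\subset\Omega$ and put $s=\sigma_i(k,u)$. Consider an affine pair which on this segment equals $(\varrho,v\varrho)$, with $\varrho\ne0$ and $v\ne\la_i$ everywhere. We claim that $v(u)-s$ has the sign of $v-\la_i$. Along the segment, $(v\varrho)'=\la_i\varrho'$ and $\varrho'$ is constant. Thus $(v-s)\varrho$ has equal values at the two ends. Also $v'=(\la_i-v)\varrho'/\varrho$, so $v$ is monotone. Therefore $v-s$ has the same sign at all points of the segment. Its mean is the mean of $v-\la_i$, which proves the claim.

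Let $j\ne i$. Apply the claim to $\pa_{k'}F_{j,k'}$ at $k'=w_j(u)$, for which $v=\la_j$ by (a). We find that $\la_j(u)-\sigma_i(k,u)$ has the sign of $j-i$. Exchanging $i$ and $j$, so does $\sigma_j(k',\cdot)-\la_i$. We may now apply the claim to $F_{j,k'}$ with $k'\ne w_j(u)$. This gives (b) on a dense set, and hence everywhere.

(c) The identity $\la_i\phi_{i,k}=\psi_{i,k}$ says that $(l_i(k),-p_i(k),d_i(k))\in\R^{n+2}$ is orthogonal to $X(u)=(\la_iu-f,\la_i,1)$ for all $u$. Put $r_j=\pa u/\pa w_j$. At a point of $\Omega$, the vector $X$ and the vectors
\[
\pa_{w_j}X=\big((\pa_{w_j}\la_i)u+(\la_i-\la_j)r_j,\ \pa_{w_j}\la_i,\ 0\big),\qquad j\ne i,
\]
are independent. So the span has dimension at most two. For interior levels $k\ne k'$, the functions $\phi_{i,k}$ and $\phi_{i,k'}$ are independent and have no common zero in $K$. As $K$ is compact and convex, some linear combination $\varrho_i$ of them is positive on $K$.

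(d) Since $D^2\eta\,A$ is symmetric, $D^2\eta(r_i,r_j)=0$ for $i\ne j$. Hence $\pa_{w_i}D\eta=g_i\,l_i(w_i)$, and $g_i>0$ because $l_i\cdot r_i=-\pa_k\phi_{i,k}>0$. Equality of mixed derivatives gives $(\pa_{w_j}g_i)l_i=(\pa_{w_i}g_j)l_j$ for $i\neq j$, so $g_i$ depends only on $w_i$. In $\Omega$, the $i$-th integral in \eqref{rep} equals $\int_{\bar k_i}^{w_i}g_iF_{i,k}\,dk$. This is an entropy pair whose first component has gradient $\int_{\bar k_i}^{w_i}g_il_i\,dk$. Thus \eqref{rep} holds in $\Omega$.

The first component of the right side is an increasing limit of continuous convex functions. It is convex and lower semicontinuous, so it is continuous along segments from $\Omega$ to $\pa K$, and it equals $\eta$ on all of $K$. By Dini's theorem the convergence is uniform. The second component converges uniformly as well, since $F^*_{i,k}$ is causal.
\end{proof}

\section{Parabolic estimates}\label{sec:par}
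In a polytope, the distance from $u$ to the facet $K\cap\{\ell_\alpha=0\}$ is at most $C\ell_\alpha(u)$. Hence ($\mathcal H_B2$) gives
\begin{equation}\label{facet}
D\ell_\alpha B(u)\xi=\beta_\alpha(u)\,D\ell_\alpha\xi+O(\ell_\alpha(u)|\xi|),
\end{equation}
with $\beta_\alpha$ between two positive constants. Every facet lies in a hyperplane $\{\phi_{i,k}=0\}$ with $k\in\{a_i,b_i\}$, so $D\ell_\alpha\cdot f$ is constant on it by Lemma \ref{alg}(a). Therefore $A$ also satisfies \eqref{facet}, with a bounded coefficient of arbitrary sign. Set
\[
\eta^\delta=\eta+\delta\sum_\alpha\ell_\alpha\log\ell_\alpha,\qquad
Q_\delta(u,\xi)=|\xi|^2+\sum_\alpha(\kappa_\alpha+\delta)\frac{(D\ell_\alpha\xi)^2}{\ell_\alpha(u)}.
\]
By ($\mathcal H_B1$) and \eqref{facet}, the form $D^2\eta^\delta(B\xi,\xi)$ is bounded below both by $(c_0-C\delta)|\xi|^2$ and by $cQ_\delta-C|\xi|^2$. Also $\sqrt{\ell_\alpha}\log\ell_\alpha$ is bounded. So there is $\delta_0>0$ such that, for $0\le\delta\le\delta_0$ and $u\in\Omega$,
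\begin{equation}\label{coer}
D^2\eta^\delta(B\xi,\xi)\ge cQ_\delta,\qquad |D\eta^\delta B\xi|+|D\eta^\delta A\xi|\le CQ_\delta^{1/2}.
\end{equation}

\begin{lemma}\label{energy}
Every solution of \eqref{visc} satisfies, for $0\le s<t$ and $0\le\chi\in C_c^\infty(\R^2)$,
\begin{equation}\label{en}
\Big[\int\eta(u)\chi\,dx\Big]_s^t+c\e\int_s^t\!\!\int|u_x|^2\chi\le\int_s^t\!\!\int\big(\eta(u)\chi_t+q(u)\chi_x\big)+C_\chi\e .
\end{equation}
In particular, any family of solutions with $\e\le1$ satisfies $(\mathcal V1)$ and $(\mathcal V2)$.
\end{lemma}

\begin{proof}
Fix $u_*\in\Omega$ and let $u_\tau=(1-\tau)u+\tau u_*$. Then $\ell_\alpha(u_\tau)\ge c\tau$ and $|B(u)-B(u_\tau)|\le C\tau$. Replacing $B(u_\tau)$ by $B(u)$ therefore changes $D^2\eta(u_\tau)(B\xi,\xi)$ by at most $C\sqrt\tau\,Q_0(u_\tau,\xi)$. Locally we have $u\in L^2_tH^1_x$ and $u_t\in L^2_tH^{-1}_x$, so the chain rule applies. For small $\tau$, \eqref{coer} gives
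\[
\eta(u_\tau)_t+q(u_\tau)_x+c\e Q_0(u_\tau,u_x)\le\e G_x+C\tau|\log\tau||u_x|,\qquad |G|\le CQ_0(u_\tau,u_x)^{1/2}.
\]
Multiply by $\chi$ and integrate. Since $\chi_x^2\le C_\chi\chi$, the term $\e G\chi_x$ is absorbed by Young's inequality. Now let $\tau\to0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}(i)]
We work in entropy variables, as in the boundedness-by-entropy method \cite{Jungel}. Take $\delta=\delta_0$. The function $\eta^\delta$ is uniformly convex and has infinite slope at $\pa K$. Hence $D\eta^\delta:\Omega\to\R^n$ has a smooth Lipschitz inverse $v\mapsto u(v)$.

Suppose first that $\bar u\in\mathcal D$ is periodic. Let $\Pi_N$ be the projection on trigonometric polynomials of degree at most $N$. We look for such a polynomial $v_N(t)$ satisfying, with $u_N=u(v_N)$,
\[
\Pi_N\big[(u_N+v_N/N)_t+f(u_N)_x-\e(B(u_N)u_{N,x})_x\big]=0,\qquad v_N(0)=\Pi_ND\eta^\delta(\bar u).
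\]
This is an ordinary differential equation with a positive definite mass matrix. Testing with $v_N$ and using \eqref{coer}, we obtain
\[
\frac d{dt}\int\Big(\eta^\delta(u_N)+\frac{|v_N|^2}{2N}\Big)dx+c\e\int|u_{N,x}|^2dx\le C,
\]
with $C$ independent of $N$. So $v_N$ is global, $u_N$ is bounded in $L^2(0,T;H^1)$, and $v_N/N\to0$ in $L^\infty(0,T;L^2)$. Each Fourier coefficient of $u_N+v_N/N$ is bounded in $H^1(0,T)$. Hence $u_N$ is precompact in $L^2$, and any limit point is a solution with values in $K$.

A general datum is an $L^2_{loc}$ limit of periodic data in $\mathcal D$. By \eqref{en} and the Aubin--Lions lemma, the corresponding solutions converge along a subsequence to a solution.
\end{proof}

\section{Interaction estimates}\label{sec:int}
Let $O\subset\R^2$ be open. Consider a sequence $u^\e:O\to K$ which satisfies ($\mathcal V1$) locally in $O$ and generates a Young measure $\nu$. Suppose that $\e|u^\e_x|^2+\e^{-1}|E^\e|^2$ converges weakly to a Radon measure $\mu$. We call $(\nu,\mu)$ a \emph{viscous limit} on $O$. Averages with respect to $\nu_{t,x}$ are denoted by $\av\cdot$, and we set
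\[
V^\pm_{i,k}=\av{F^\pm_{i,k}}=(\rho^\pm_{i,k},z^\pm_{i,k}),\qquad V_{i,k}=V^+_{i,k}-V^-_{i,k},\qquad W_{i,k}=V^+_{i,k}+V^-_{i,k}.
\]
The fields $V^\pm_{i,k}$ are causal, and $\dv V_{i,k}=0$. The annihilation rate is the distribution
\[
m_{i,k}=-\dv V^+_{i,k}=-\dv V^-_{i,k}.
\]
From now on, levels $k$ belong to the open intervals $(a_i,b_i)$. The next lemma is the standard output of compensated compactness \cite{Tartar,DiPerna,Serre}.

\begin{lemma}\label{cc}
Let $(\nu,\mu)$ be a viscous limit.
\begin{enumerate}
\item[(a)] If $F,F'$ are linear combinations of affine pairs and of the $F^\pm_{i,k}$, then $\av F\wedge\av{F'}=\av{F\wedge F'}$ a.e.
\item[(b)] If $i\in\GN$, then $w_i$ is constant on the support of $\nu_{t,x}$ for a.e. $(t,x)$. In particular $\rho^+_{i,k}\rho^-_{i,k}=0$.
\item[(c)] For a.e. $k$, the distribution $m_{i,k}$ is a Radon measure. Such levels will be called good.
\end{enumerate}
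\end{lemma}

\begin{proof}
For $\zeta\in C_c(a_i,b_i)$, let $(\tilde\eta,\tilde q)=\int\zeta(k)F^\pm_{i,k}\,dk$. This is an entropy pair. Its Hessian is $\zeta(k)\,l_i(k)\otimes l_i(k)/|\pa_k\phi_{i,k}|$ evaluated at $k=w_i$, which is continuous on $K$. We have
\begin{equation}\label{chain}
\tilde\eta(u^\e)_t+\tilde q(u^\e)_x=(D\tilde\eta\,E^\e)_x-D^2\tilde\eta(E^\e,u^\e_x).
\end{equation}
Here $E^\e\to0$ in $L^2_{loc}$, and $|E^\e||u^\e_x|$ is bounded in $L^1_{loc}$. By Murat's lemma, the left side is precompact in $H^{-1}_{loc}$. The div-curl lemma gives (a) for these pairs and for affine pairs. Each $F^\pm_{i,k}$ is a uniform limit of such pairs, so (a) holds, with one null set for all levels.

Suppose that (b) fails at a point where (a) holds. Choose $k_0<k<k'$ with $\nu(w_i<k_0)>0$ and $\nu(w_i>k')>0$. By (a), the non-zero vector $V^-_{i,k_0}$ is parallel to both $V^+_{i,k}$ and $V^+_{i,k'}$. Hence
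\[
0=V^+_{i,k}\wedge V^+_{i,k'}=\big\langle\phi^+_{i,k}\,\phi^+_{i,k'}\,\big(\sigma_i(k',\cdot)-\sigma_i(k,\cdot)\big)\big\rangle>0,
\]
a contradiction.

For (c), let $Q\subset O$ be compact. Let $\tau$ be a weak limit point of the images of $|E^\e||u^\e_x|\mathbf 1_Q\,dx\,dt$ under $w_i\circ u^\e$. By \eqref{chain}, for test functions $\chi$ supported in $Q$,
\[
\Big|\int\zeta(k)\,m_{i,k}(\chi)\,dk\Big|\le C\|\chi\|_\infty\int|\zeta|\,d\tau,
\]
with $C$ uniform for $\zeta$ supported in a fixed compact interval. The function $k\mapsto m_{i,k}(\chi)$ is continuous. So $|m_{i,k}(\chi)|\le C_k\|\chi\|_\infty$ at every $k$ where $\tau$ has finite upper density. This is the case for a.e. $k$, and we conclude by exhausting $O$.
\end{proof}

Lemmas \ref{alg} and \ref{cc}(a) give the ordering
\begin{equation}\label{order}
W_{i,k}\wedge W_{j,k'}\ge0\qquad\text{if $i<j$, or if $i=j$ and $k\le k'$.}
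\end{equation}
The next lemma transfers such information to boundary fluxes. We say that a bounded field $V$ on $\{x<0\}$ is divergence free with constant trace $T$ if
\[
\iint_{x<0}V\cdot\nabla\chi=T\int\chi(t,0)\,dt
\]
for all compactly supported Lipschitz $\chi$. On $\{x>0\}$ the definition is the same with $-T$ on the right. In both cases $T$ is the boundary value of the second component. Half-plane problems with constant traces are also the key step in the trace theorems of Vasseur \cite{Vasseur} and Talamini \cite{Talamini}.

\begin{lemma}\label{half}
Let $V,V'$ be bounded fields on the same half-plane, causal for some constant $\Lambda$, and divergence free with constant traces $T,T'$.
\begin{enumerate}
\item[(a)] If $V\wedge V'\ge0$, then we cannot have $T>0>T'$.
\item[(b)] If $\rho\rho'=0$, then $TT'=0$.
\end{enumerate}
\end{lemma}

\begin{proof}
By the reflection $(t,x)\mapsto(-t,-x)$, it suffices to treat $\{x<0\}$. Let $R,R'$ be the potentials vanishing at the origin, so that $R(t,0)=-Tt$. By causality, $R$ is non-decreasing in the directions $(\pm1,\Lambda)$. Hence
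\begin{equation}\label{Rb}
R(t,x)\le-Tt-|T||x|/\Lambda,
\end{equation}
and likewise for $R'$. Let $h(r)=(r+L)^+$ with $L>0$.

(a) If $T>0>T'$, then $\chi=h(R)h(R')$ has bounded support by \eqref{Rb}. Using \eqref{pot}, we reach the contradiction
\[
0>T'\int\chi(t,0)\,dt=\iint V'\cdot\nabla\chi=\iint h'(R)h(R')\,V\wedge V'\ge0 .
\]

(b) Suppose that $TT'\ne0$. The function $G=R/T-R'/T'$ vanishes on $x=0$. Since $V\wedge V'=0$, it satisfies $V\cdot\nabla G=0$. Testing with $|G|h(R)\chi(t)$ shows that $\int|G|h(R)\rho\,dx$ is constant in $t$. By \eqref{Rb}, it vanishes when $Tt>L$. Since $L$ is arbitrary, $G\rho=0$. In the same way $G\rho'=0$. Thus $GG_x=0$, and so $G=0$. It follows that $\rho/T=\rho'/T'$. Together with $\rho\rho'=0$ this gives $V=0$, which contradicts $T\ne0$.
\end{proof}

\section{Entropy inequalities}\label{sec:ent}
In this section $(\nu,\mu)$ is a viscous limit on $(0,\infty)\times\R$ such that
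\begin{equation}\label{one}
\av\eta_t+\av q_x\le0 .
\end{equation}
A \emph{graph} means a curve $x=\gamma(t)$ with $\gamma$ a $\Lambda$-Lipschitz function.

We use Smirnov's decomposition theorem \cite{Smirnov,PS} in the following form. Let $V\in L^1(\R^2;\R^2)$ have a finite measure as its divergence. Suppose that no non-zero field $\vartheta V$, with $\vartheta$ measurable and $0\le\vartheta\le1$, is divergence free. Then there is a finite measure $\pi$ on non-constant oriented rectifiable arcs $\gamma$, with unit tangents $\tau_\gamma$, such that
\[
V=\int\tau_\gamma\,\mathcal H^1|_\gamma\,d\pi(\gamma),\qquad |V|=\int\mathcal H^1|_\gamma\,d\pi(\gamma).
\]
Moreover, the initial points are distributed according to $(\dv V)^+$, and the terminal points according to $(\dv V)^-$.

The idea of separating two families of trajectories by graphs is due to Marconi \cite{Marconi}, for Burgers' equation; see also \cite{AMT}.

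\begin{lemma}\label{conc}
If $i\in\GN$ and $k$ is good, then $m_{i,k}$ is concentrated on countably many graphs.
\end{lemma}

\begin{proof}
Let $\chi\ge0$ be a cut-off function, and put $V=\chi V^+_{i,k}$ and $V'=\chi V^-_{i,k}$. A compactly supported divergence-free field has zero integral, so it vanishes if it is causal. Hence Smirnov's theorem applies and gives measures $\pi,\pi'$. Almost every arc is tangent to its field, so it is a graph over a non-trivial time interval $I_\gamma$. Since $\rho\rho'=0$, $\pi$-a.e. arc lies in $\{\rho>0\}$ at almost all times, and $\pi'$-a.e. arc lies in $\{\rho=0\}$ at almost all times. Furthermore, as $h\to0$,
\[
\iint\frac1h\big|\{t\in I_\gamma\cap I_{\tilde\gamma}:|\gamma(t)-\tilde\gamma(t)|<h\}\big|\,d\pi(\gamma)\,d\pi'(\tilde\gamma)
=\frac1h\iiint_{|x-y|<h}\rho(t,x)\rho'(t,y)\longrightarrow0 .
\]
If two arcs meet and $|I_\gamma\cap I_{\tilde\gamma}|>0$, the integrand on the left is at least $1/(2\Lambda)$ for small $h$. By Fatou's lemma, such pairs form a $\pi\otimes\pi'$-null set.

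Fix a rational point $(t_0,x_0)$, and consider only arcs having $t_0$ in the interior of their time interval. Let $\mathcal A$ be the set of arcs of $V$ with $\gamma(t_0)<x_0$, and $\mathcal A'$ the set of arcs of $V'$ with $\tilde\gamma(t_0)>x_0$. Continue them beyond their terminal points, with slopes $-\Lambda$ and $\Lambda$ respectively. Then $\gamma\le\tilde\gamma$ on $[t_0,\infty)$ for almost every pair. If one of the two sets is null, we discard it. Otherwise $\Gamma(t)=\operatorname*{ess\,sup}_{\gamma\in\mathcal A}\gamma(t)$ is $\Lambda$-Lipschitz, and after discarding null sets of arcs,
\[
\gamma\le\Gamma\le\tilde\gamma\quad\text{on }[t_0,\infty)\qquad\text{for all }\gamma\in\mathcal A,\ \tilde\gamma\in\mathcal A'.
\]
Do this for every rational point, and also with $V$ and $V'$ exchanged. We obtain countably many graphs $\Gamma$.

In the interior of $\{\chi=1\}$, both families of terminal points are distributed according to $m_{i,k}^+$. So $m^+_{i,k}$-a.e. point $P$ there is the terminal point of a remaining arc of $V$ and of a remaining arc of $V'$. These two arcs differ at almost all times before $P$, so a rational point lies between them. Hence $P$ lies on one of the graphs $\Gamma$. Reversing time gives the same result for $m^-_{i,k}$.
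\end{proof}

Let $\Gamma$ be the graph of $\gamma$. We recall the normal traces of a bounded field $V$ whose divergence is a Radon measure \cite{Anzellotti,CF}. There are functions $T^lV$ and $T^rV$ of $t$, linear in $V$ and bounded by $C\|V\|_\infty$, such that
\begin{equation}\label{gauss}
\iint_{x<\gamma(t)}V\cdot\nabla\chi+\int_{\{x<\gamma(t)\}}\chi\,d(\dv V)=\int T^lV(t)\,\chi(t,\gamma(t))\,dt,
\end{equation}
and the same holds on $\{x>\gamma(t)\}$ with $-T^rV$. Consequently, the restriction of $-\dv V$ to $\Gamma$ is $[V]\,dt$, where $[V]=T^lV-T^rV$. For good $k$, let
\[
M_{i,k}=[V^+_{i,k}]=[V^-_{i,k}]
\]
be the density of $m_{i,k}$ on $\Gamma$. By the bound on the traces, $M_{i,k}$ depends continuously on $k$ in $L^\infty(dt)$. The next lemma is the central step of the proof.

\begin{lemma}\label{sign}
On every graph and for every good level $k$, we have $M_{i,k}=0$ a.e. if $i\in\LD$, and $M_{i,k}\ge0$ a.e. if $i\in\GN$.
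\end{lemma}

\begin{proof}
Choose a countable dense set of good levels for each family, including the given level. Only these levels are used below.

\emph{Step 1: blow-up.} Almost every $t_0$ has the following properties, where $P=(t_0,\gamma(t_0))$. The derivative $s=\dot\gamma(t_0)$ exists, and $t_0$ is a Lebesgue point of all the traces of the $V^\pm_{i,k}$. Moreover, by the standard density theorems, as $r\to0$,
\[
\mu(B_r(P))=O(r),\qquad \mu(B_r(P)\setminus\Gamma)=o(r),\qquad |m_{i,k}|(B_r(P)\setminus\Gamma)=o(r).
\]
Fix such a $t_0$. The sequence $u^\e(P+r\,\cdot)$, with parameter $\e/r$, has the viscous limit $(\nu_{P+r\cdot},\ r^{-1}\mu(P+r\,\cdot))$. These pairs converge weakly along a sequence $r\to0$. By a diagonal argument, their limit is itself a viscous limit on $\R^2$.

In Steps 2 and 3 all notation refers to this new limit, written in the frame moving with speed $s$. Lemma \ref{cc}(a), (b) and \eqref{order} still hold, and the fields $V^\pm_{i,k}$ are causal with constant $2\Lambda$. The measure $\mu$ is supported on $\{x=0\}$. Passing to the limit in \eqref{gauss}, each $V^\pm_{i,k}$ is divergence free on both half-planes, and its constant traces are the original traces at $t_0$. We write $M_{i,k}$ for $M_{i,k}(t_0)$.

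\emph{Step 2: the numbers $M_{i,k}$ with $i\in\GN$ do not take both signs.} Suppose that $M=M_{i,k}\ne0$. By Lemma \ref{half}(b), one of the two left traces vanishes, say $T^lV^-_{i,k}=0$; the other case is symmetric. Then $T^rV^-_{i,k}=-M\ne0$. The same lemma gives $T^rV^+_{i,k}=0$, and so $T^lV^+_{i,k}=M$. Thus
\[
T^lW_{i,k}=M_{i,k},\qquad T^rW_{i,k}=-M_{i,k}.
\]
Let $(i,k)$ precede $(j,k')$ as in \eqref{order}, with $i,j\in\GN$. If $M_{i,k}>0>M_{j,k'}$, Lemma \ref{half}(a) is violated on the left half-plane. If $M_{i,k}<0<M_{j,k'}$, it is violated on the right half-plane.

\emph{Step 3: $M_{i,k}=0$ for $i\in\LD$.} We drop the index $i$. By Lemma \ref{alg}(c), $F^+_k=h(\theta)(\varrho,\la\varrho)$ for a Lipschitz function $h$. Let $Y$ be the potential of $\av{(\varrho,\la\varrho)}$ vanishing at the origin. This field is a linear combination of the $V_k$, so $Y(t,0)=-Tt$ for a constant $T$. By Lemma \ref{cc}(a), $V^+_k\cdot\nabla Y=0$. Hence, for $\chi\in C_c^\infty(\R)$ with $\chi(0)\ne0$, the bounded function $I(t)=\int\chi^2(Y)\rho^+_k\,dx$ satisfies
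\begin{equation}\label{Iprime}
I'(t)=-M_k\,\chi^2(-Tt)\qquad\text{on }\R.
\end{equation}
If $T=0$, this forces $M_k=0$.

Let $T\ne0$, and take $\chi$ supported in $\{|y|<|T|/2\}$. We return to the sequence $u^\e$ that generates the blow-up. There are potentials $Y^\e,Z^\e$ with
\[
Y^\e_x=\varrho,\quad Y^\e_t=-\la\varrho+E_1,\qquad Z^\e_x=\varrho\theta,\quad Z^\e_t=-\la\varrho\theta+E_2 .
\]
Here $\varrho,\theta,\la$ are evaluated at $u^\e$, and $E_1,E_2=O(\sqrt\e)$ in $L^2_{loc}$. The $Y^\e$ are uniformly bi-Lipschitz in $x$, with time derivatives bounded in $L^2_{loc}$. Normalized at the origin, they converge to $Y$ locally uniformly. Write $Z^\e(t,x)=\tilde Z(t,Y^\e(t,x))$. The chain rule, justified by mollifying $Y^\e$ and $Z^\e$, gives
\[
\tilde Z_y=\theta,\qquad \tilde Z_t=E_2-\theta E_1 .
\]
Put $\Delta(t,y)=\tilde Z(t,y)-\tilde Z(-t,y)$ on $Q=[1,2]\times\{|y|\le|T|/2\}$. The second identity gives $\|\Delta\|_{L^2(Q)}=O(\sqrt\e)$. The line $x=0$ corresponds to $Y=-Tt$. So for small $\e$, the set $Q$ and its reflection in $t$ correspond to subsets of a fixed compact set that misses the support of $\mu$. Therefore $\sqrt\e\,\|\Delta_{yy}\|_{L^2(Q)}\to0$, and
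\[
\iint_Q\chi^2\,|\theta(t,y)-\theta(-t,y)|^2=-\iint_Q\Delta\,(\chi^2\Delta_y)_y\longrightarrow0 .
\]
Since $dy=\varrho\,dx$ and $h$ is Lipschitz, it follows that $\int_1^2(I(t)-I(-t))\,dt=0$. By \eqref{Iprime}, $M_k=0$.

\emph{Step 4: the sign.} We go back to the original limit. By \eqref{one}, $[\av{(\eta,q)}]\ge0$ a.e. By Lemma \ref{alg}(d), $(\eta,q)-F_0$ is a uniform limit of Riemann sums of the integrals in \eqref{rep}, with nodes at the chosen levels. So for a.e. $t_0$, the corresponding Riemann sums of $\sum_i\int g_iM_{i,k}(t_0)\,dk$ have a non-negative limit. Suppose that some $M_{i,k}(t_0)$ is negative. By Steps 2 and 3, none of them is positive. By continuity in $k$, the limit is then negative, a contradiction.
\end{proof}

Let $m^\GN$ and $m^\LD$ be minus the divergence of $\sum_i\int g_iV^*_{i,k}\,dk$, with the sum taken over $\GN$ and over $\LD$ respectively.

\begin{proposition}\label{all}
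We have $m_{i,k}\ge0$ for all $i\in\GN$ and all $k$. The measure $m^\GN$ is concentrated on countably many graphs, and it gives no mass to any line $\{t=\text{const}\}$. Finally, $m^\LD\ge0$.
\end{proposition}

\begin{proof}
Lemmas \ref{conc} and \ref{sign} give $m_{i,k}\ge0$ for good $k$, and hence for all $k$ by continuity. So $m^\GN=\sum_{i\in\GN}\int g_im_{i,k}\,dk$ is a non-negative measure.

Let $\mathcal J$ be a countable union of graphs carrying the measures $m_{i,k}$, $i\in\GN$, for a countable dense set of good levels. On any graph, the densities $M_{i,k}$ at these levels vanish a.e. outside $\mathcal J$. By continuity, so do the densities at all good levels. By Lemma \ref{conc}, $\mathcal J$ therefore carries $m_{i,k}$ for every good $k$, and so it carries $m^\GN$. On each graph $m^\GN$ has a density with respect to $dt$, so it does not charge horizontal lines.

By \eqref{one}, $m^\GN+m^\LD$ is a non-negative measure. Thus $m^\LD$ is a measure. It vanishes on every graph, by Lemma \ref{sign} and approximation with Riemann sums. Hence $m^\LD$ is the restriction of $m^\GN+m^\LD$ to the complement of $\mathcal J$, and it is non-negative.
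\end{proof}

\section{Comparison estimates}\label{sec:comp}
Call a Young measure $\nu$ on $(0,\infty)\times\R$, with values in $K$, \emph{admissible with datum $\bar u$} if it has the following three properties:
\begin{itemize}
\item $\av u_t+\av f_x=0$ in the weak sense, with initial datum $\bar u$;
\item conclusions (a) and (b) of Lemma \ref{cc} hold;
\item $m_{i,k}\ge0$ in $\{t>0\}$ for all $i\in\GN$ and all $k$.
\end{itemize}
The Dirac masses at an entropy solution are admissible. We compare admissible measures through their primitives, as one does for scalar laws \cite{DOW}.

\begin{proposition}\label{uniq}
All admissible Young measures with the same datum $\bar u\in\mathcal D$ have the same mean $\av u$.
\end{proposition}

\begin{proof}
Choose intervals $[a_i',b_i']\subset(a_i,b_i)$ containing the values of $w_i(\bar u)$. Let $U$ be the Lipschitz function with $U_x=\av u$, $U_t=-\av f$ and $U(0,x)=\int_0^x\bar u$. Fix $i$, which we omit from the notation, and a point $P=(t_1,x_1)$ with $t_1>0$. The function
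\[
\Phi_k=l(k)\cdot U-p(k)x+d(k)t
\]
is a potential of $V_k$. Its initial values depend only on $\bar u$. Also $\Phi_{a'}(0,\cdot)$ is non-decreasing and $\Phi_{b'}(0,\cdot)$ is non-increasing. We prove two statements:
\begin{align}
&\text{for every $y$ there is $k\in[a',b']$ with }\Phi_k(P)\le\Phi_k(0,y);\label{sub}\\
&\text{there is $y$ such that }\Phi_k(0,y)\le\Phi_k(P)\text{ for all }k\in[a',b'].\label{super}
\end{align}

\emph{Step 1: linearly degenerate fields.} Let $Y$ be a potential of $\av{(\varrho,\la\varrho)}$. By Lemma \ref{cc}(a), every $\Phi_k$ is constant along the level curves of $Y$. If $(0,y_*)$ is on the level curve through $P$, then \eqref{super} holds with $y=y_*$. Statement \eqref{sub} holds with $k=a'$ when $y\ge y_*$, and with $k=b'$ when $y\le y_*$.

\emph{Step 2: proof of \eqref{sub} for $i\in\GN$.} The image of $K$ under $(\phi_k,-\pa_k\phi_k)$ is compact and convex. It meets the vertical axis, but not the half-line $\{0\}\times(-\infty,0]$. By separation, there is $C(k)$ such that $C(k)\phi_k-\pa_k\phi_k>0$ on $K$. Using a partition of unity, we choose $C$ continuous. Set
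\[
\hat F_k=C(k)F_k-\pa_kF_k,\qquad Y_k=C(k)\Phi_k-\pa_k\Phi_k,
\]
so that $Y_k$ is a potential of $\av{\hat F_k}$. We have $F_k\wedge F_{k'}=\phi_k\phi_{k'}\big(\sigma(k',\cdot)-\sigma(k,\cdot)\big)$, and $F_k=0$ where $\phi_k=0$. Hence $F_k\wedge\pa_kF_k\ge0$, and
\[
\av{\hat F_k}\cdot\nabla\Phi_k=\av{F_k\wedge\hat F_k}\le0 .
\]
Define $y(k)$ by $Y_k(0,y(k))=Y_k(P)$. Then $y(k)$ is continuous in $k$, and $\Phi_k(P)\le\Phi_k(0,y(k))$. If $y\ge y(a')$, take $k=a'$. If $y\le y(b')$, take $k=b'$. Any other $y$ equals $y(k)$ for some $k$.

\emph{Step 3: proof of \eqref{super} for $i\in\GN$.} Suppose that \eqref{super} fails, and let $R=\Lambda t_1+1$. By compactness, there are $\delta>0$ and a finite set $D$ of levels such that
\begin{equation}\label{gap}
\max_{k\in D}\big(\Phi_k(0,y)-\Phi_k(P)\big)>2\delta\qquad\text{for }|y-x_1|\le R .
\end{equation}
Take a smooth non-increasing function $h$, equal to $1$ on $(-\infty,0]$ and to $0$ on $[\delta,\infty)$. Let $h_k$ and $h_k'$ denote $h$ and $h'$ evaluated at $\Phi_k-\Phi_k(P)$. Define
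\[
H=\prod_{k\in D}h_k,\qquad \mathcal N=\sum_{k\in D}|h_k'|\Big(\prod_{k'\ne k}h_{k'}\Big)W_k .
\]
The field $\mathcal N$ is causal, and $|\nabla H|\le C|\mathcal N|$. By Lemma \ref{cc}(b), $V_k=s_kW_k$, where $s_k=\sgn(w_i-k)$ is non-increasing in $k$. Using \eqref{pot}, $\dv W_k=-2m_k\le0$ and \eqref{order}, we find
\[
\dv\mathcal N\le-\sum_{k<k'}|h_k'||h_{k'}'|\Big(\prod_{k''\ne k,k'}h_{k''}\Big)(s_k-s_{k'})\,W_k\wedge W_{k'}\le0 .
\]
By \eqref{gap}, both $H$ and $\mathcal N$ vanish near the base of the triangle $\{t>0,\ |x-x_1|<R-\Lambda t\}$. By \eqref{cone}, $\mathcal N$ vanishes in the whole triangle, and then so does $H$. But $H(P)=1$.

\emph{Step 4: conclusion.} Let $\tilde U$ and $\tilde\Phi_k$ come from a second admissible measure with the same datum. By \eqref{super} for $U$ and \eqref{sub} for $\tilde U$, there are $y$ and $k$ with
\[
\tilde\Phi_k(P)\le\Phi_k(0,y)\le\Phi_k(P).
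\]
Thus $l_i(k)\cdot(U-\tilde U)(P)\ge0$ for some $k\in[a_i',b_i']$. By symmetry, the opposite inequality holds for some $k$ in the same interval. So $l_i(k_i)\cdot(U-\tilde U)(P)=0$ for some $k_i\in[a_i',b_i']$. The vectors $l_1(k_1),\dots,l_n(k_n)$ are the left eigenvectors at the state $w^{-1}(k_1,\dots,k_n)\in\Omega$, so they are independent. Hence $U(P)=\tilde U(P)$.
\end{proof}

\section{Vanishing viscosity limit}\label{sec:vv}
We shall use the following consequence of the convexity of $\eta-\frac{c_0}2|u|^2$. Let $v_m\rightharpoonup v$ be $K$-valued functions of $x$, and let $\chi\ge0$ be a test function. Then
\begin{equation}\label{uc}
\limsup_m\int\eta(v_m)\chi\le\int\eta(v)\chi\quad\Longrightarrow\quad\int|v_m-v|^2\chi\to0 .
\end{equation}
The same holds for Young measures whose means converge weakly to $v$.

\begin{proof}[Proof of Theorem \ref{crit}, and construction of $S_t$]
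\emph{Step 1: weak limits.} Every subsequence has a further subsequence with a viscous limit $(\nu,\mu)$. By ($\mathcal V2$), this limit satisfies \eqref{one}. By Lemma \ref{cc} and Proposition \ref{all}, $\nu$ is admissible with datum $\bar u$. By Proposition \ref{uniq}, $\av u$ depends only on $\bar u$. For $i\in\GN$, the level sets of $w_i$ are convex, so the value of $w_i$ on the support of $\nu$ is $w_i(\av u)$. Thus $w_i(u^\e)\to w_i(\av u)$ in $L^1_{loc}$.

\emph{Step 2: strong limits.} Suppose that $u^\e(0)\to\bar u$ strongly. By ($\mathcal V2$), $\int\av\eta\chi\,dx\le\int\eta(\bar u)\chi\,dx+C_\chi t$ for a.e. $t$. Hence \eqref{uc} gives
\begin{equation}\label{init}
\operatorname*{ess\,lim}_{t\to0}\int_{-R}^R\av{|u-\bar u(x)|^2}\,dx=0\qquad\text{for all }R .
\end{equation}
For $i\in\LD$, let $P_i=\av{(\varrho_i,\la_i\varrho_i)}$, and let $Y_i$ be its potential. By Lemma \ref{cc}(a), the fields $V^\pm_{i,k}$ are multiples of $P_i$. The potential of $V_{i,k}$ is therefore a Lipschitz function of $Y_i$, and $V_{i,k}=\vartheta_{i,k}(Y_i)P_i$ with $\vartheta_{i,k}$ bounded. The fields $\vartheta^\pm_{i,k}(Y_i)P_i$ are divergence free. Consequently
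\[
\mathcal E=\sum_{i\in\LD}\int g_i(k)\big(V^*_{i,k}-\vartheta^*_{i,k}(Y_i)P_i\big)\,dk
\]
satisfies $\dv\mathcal E=-m^\LD\le0$. Each integrand is a non-negative multiple of $P_i$, so $\mathcal E$ is causal. Its first component is
\[
\sum_{i\in\LD}\int g_i\min(\rho^+_{i,k},\rho^-_{i,k})\,dk=\av{\eta_\LD}-\eta_\LD(\av u),\qquad\text{where }\eta_\LD=\sum_{i\in\LD}\int g_i\phi^*_{i,k}\,dk .
\]
Since $\eta_\LD$ is continuous on $K$, \eqref{init} and \eqref{cone} give $\mathcal E=0$. Thus $\rho^+_{i,k}\rho^-_{i,k}=0$ for all $k$, so $w_i$ is constant on the support of $\nu$ also for $i\in\LD$. Hence $\nu$ is a Dirac mass, and the convergence is strong. For $i\in\LD$ we also get $V^\pm_{i,k}=\vartheta_{i,k}^\pm(Y_i)P_i$, and so $m_{i,k}=0$. The limit is therefore a weak solution satisfying \eqref{kruz}.

\emph{Step 3: the semigroup.} The matrix $\mathbb I_n$ satisfies ($\mathcal H_B1$) and ($\mathcal H_B2$). By Section \ref{sec:par}, a family as in Step 2 exists for each $\bar u\in\mathcal D$. Let $S_t\bar u$ be the representative of its limit that is weakly continuous in time. Applying \eqref{cone} and \eqref{init} to $V^-_{i,a_i'}$ and $V^+_{i,b_i'}$, we see that $w_i(S_t\bar u)\in[a_i',b_i']$. Hence $S_t\bar u\in\mathcal D$, and Proposition \ref{uniq} gives $S_{t+s}=S_tS_s$. By \eqref{init}, $S_s\bar u$ is then the strong essential right limit of $S_t\bar u$ at every $s\ge0$.

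The dissipation of $\eta$ is $m^\GN$, which does not charge horizontal lines. So $t\mapsto\int\eta(S_t\bar u)\chi\,dx$ agrees a.e. with a continuous function on $(0,\infty)$. Since it equals its own essential right limit at every time, it is continuous on $[0,\infty)$. By \eqref{uc}, $t\mapsto S_t\bar u$ is continuous in $L^1_{loc}$. Thus it is an entropy solution, and it is the only one by Proposition \ref{uniq}. The same proposition identifies the mean $\av u$ in Step 1 with $S_t\bar u$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}(ii) and (iii)]
By Lemma \ref{energy} and Theorem \ref{crit}, $u^\e\to S_t\bar u$ in $L^1_{loc}([0,\infty)\times\R)$. Let $t_\e\to t_0$. The equation gives $u^\e(t_\e)\rightharpoonup S_{t_0}\bar u$. Apply \eqref{en} between $s$ and $t_\e$. If $t_0=0$, take $s=0$. If $t_0>0$, average over $s\in(t_0-2\delta,t_0-\delta)$, and let $\e\to0$ and then $\delta\to0$. In both cases
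\[
\limsup_{\e\to0}\int\eta(u^\e(t_\e))\chi\,dx\le\int\eta(S_{t_0}\bar u)\chi\,dx .
\]
By \eqref{uc}, $u^\e(t_\e)\to S_{t_0}\bar u$ in $L^1_{loc}$. This proves (ii).

If $\LD=\emptyset$, the same argument works for $t_0>0$ when the data converge only weakly. For (iii) we may assume that $K'$ is convex. Let $\omega(\e)$ be the supremum of $\|u^\e(1)-S_1\bar u\|_{L^1(0,1)}$ over all data $\bar u:\R\to K'$ and all corresponding solutions. Take $\e_m\to0$, data $\bar u_m$ and solutions $u^{\e_m}$. Along a subsequence, $\bar u_m\rightharpoonup\bar u\in\mathcal D$, and so $u^{\e_m}(1)\to S_1\bar u$. By (ii), $S_1\bar u_m$ is within $1/m$ in $L^1(0,1)$ of a viscous solution at time $1$, with datum $\bar u_m$ and viscosity less than $1/m$. Hence $S_1\bar u_m\to S_1\bar u$ as well. This shows that $\omega(0+)=0$. The estimate in (iii) follows by translation and scaling.
\end{proof}

\section{Applications and counterexamples}\label{sec:appl}

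\subsection{Multicomponent chromatography}
Let $\Sigma$ be the simplex of mole fractions $c=(c_0,\dots,c_n)$, with $c_j\ge0$ and $\sum c_j=1$. Fix $\kappa>0$ and $0<b_0<\dots<b_n$. The Langmuir isotherm is
\[
\Theta_j(c)=\frac{c_j}{b_jN},\qquad N=\sum_j\frac{c_j}{b_j},
\]
and the equations of ideal chromatography are
\begin{equation}\label{chrom}
(c+\kappa\Theta(c))_t+c_x=0 .
\end{equation}
We consider two physical regularizations. The first is Maxwell--Stefan diffusion (see \cite{Bothe}), with diffusivities $D_{jl}=D_{lj}>0$:
\begin{equation}\label{MS}
(c+\kappa\Theta(c))_t+c_x+\e J_x=0,\qquad -\pa_xc_j=\sum_{l\ne j}\frac{c_lJ_j-c_jJ_l}{D_{jl}},\qquad\sum_jJ_j=0 .
\end{equation}
The second is mass action kinetics for the adsorbed fractions $s\in\Sigma$, with rates $k_{jl}=k_{lj}>0$:
\begin{equation}\label{kin}
c_t+c_x=-\frac\kappa\e\,\mathcal R,\qquad s_t=\frac1\e\,\mathcal R,\qquad \mathcal R_j=\sum_lk_{jl}(c_jb_ls_l-c_lb_js_j).
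\end{equation}
For a relaxation model with a single rate, uniform BV bounds for data of small variation were proved in \cite{BS}.

\begin{corollary}
Let $\bar c:\R\to\Sigma$ be measurable, with $\inf\bar c_j>0$ for all $j$. Then \eqref{MS} with datum $\bar c$, and \eqref{kin} with datum $(\bar c,\Theta(\bar c))$, have global solutions. In both cases $c^\e$ converges in $L^1_{loc}([0,\infty)\times\R)$ to the entropy solution of \eqref{chrom}, whatever the coefficients $D_{jl}$ and $k_{jl}$.
\end{corollary}

\begin{proof}
\emph{The hyperbolic part.} The conserved variable is $u_j=c_j(1+\kappa/(b_jN))$. It ranges over $K=(1+\kappa)\Sigma$, viewed in its $n$-dimensional affine hull. The inverse map is $c_j=u_jb_jN/(b_jN+\kappa)$, where $N>0$ is the unique solution of $\sum c_j=1$. So the flux $f(u)=c$ is smooth. The identity
\[
\sum_{j=0}^n\frac{c_j}{k-b_j}=\frac{\prod_{i=1}^n(k-w_i)}{\prod_{j=0}^n(k-b_j)}
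\]
defines a homeomorphism from $\Sigma$ onto $\prod_i[b_{i-1},b_i]$, because the residues are non-negative exactly when zeros and poles interlace. Taking $k=0$ gives $N=\prod w_i/\prod b_j$. A direct computation shows that
\[
\sum_j\frac{u_j}{k-b_j}-\frac\kappa k=\Big(1+\frac\kappa{kN}\Big)\sum_j\frac{c_j}{k-b_j}.
\]
Let $\phi_{i,k}$ be the left side multiplied by $(k-b_{i-1})(b_i-k)$. Then ($\mathcal H_A1$) holds with $\la_i=w_iN/(w_iN+\kappa)$. So ($\mathcal H_A2$) holds, with all fields genuinely nonlinear.

Put $\eta=\sum u_j\log c_j-\kappa\log N$ and $q=\sum c_j\log c_j$. Then $d\eta=\sum\log c_j\,du_j$ and $dq=\sum\log c_j\,dc_j$, and $\eta-\sum u_j\log u_j$ is smooth. With dots denoting derivatives in the direction $\xi$,
\[
D^2\eta(\xi,\xi)=\sum_j\frac{\dot c_j^2}{c_j}+\kappa\sum_j\frac{\dot\Theta_j^2}{\Theta_j}.
\]
Hence ($\mathcal H_\eta$) holds.

\emph{Diffusion.} Write the second relation in \eqref{MS} as $-c_x=\mathcal M(c)J$. If $c_j=0$, then $(\mathcal MJ)_j=J_j\sum_{l\ne j}c_l/D_{jl}$. Suppose that $\sum J_j=0$ and that $J_j=0$ whenever $c_j=0$. Summing over the indices with $c_j>0$, we get
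\[
\sum_j\frac{J_j(\mathcal MJ)_j}{c_j}=\sum_{j<l}\frac{c_jc_l}{D_{jl}}\Big(\frac{J_j}{c_j}-\frac{J_l}{c_l}\Big)^2\ge\frac{|J|^2}{\max D_{jl}} .
\]
These two facts show that $\mathcal M(c)$ is invertible on zero-sum vectors for all $c\in\Sigma$. So $B=\mathcal M^{-1}A$ is smooth and invertible on $K$. For $J=B\xi$, the left side above is $D^2\eta(B\xi,\xi)$, which gives ($\mathcal H_B1$). On the facet $c_j=0$, the component $(B\xi)_j$ is a positive multiple of $\dot c_j$, and hence of $\xi_j$. This is ($\mathcal H_B2$), and Theorem \ref{main} applies.

\emph{Kinetics.} System \eqref{kin} is semilinear, with $\sum\mathcal R_j=0$ and $-Cs_j\le\mathcal R_j\le Cc_j$. It therefore has a global solution in $\Sigma\times\Sigma$, whose components are bounded below on bounded time intervals. Let $X_{jl}=c_jb_ls_l$ and $\mathcal F=\sum c_j\log c_j+\kappa\sum s_j\log(b_js_j)$. Then
\[
\mathcal F_t+\Big(\sum_jc_j\log c_j\Big)_x=-\frac\kappa\e\sum_{j<l}k_{jl}(X_{jl}-X_{lj})\log\frac{X_{jl}}{X_{lj}}\le-\frac{|s-\Theta(c)|^2}{C\e},
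\]
where we used $\sum_l(X_{jl}-X_{lj})/b_l=b_jN(\Theta_j-s_j)$. Hence $s-\Theta(c)$ and $\mathcal R$ are $O(\sqrt\e)$ in $L^2_{loc}([0,\infty)\times\R)$.

Let $0<h\le\e$. Integrating the two equations along their characteristics, we see that $c(t+h,x+h)-c(t,x)$ and $s(t+h,x)-s(t,x)$ are $O(\sqrt\e)$ in the same norm. Since $\Theta$ is bi-Lipschitz on $\Sigma$, the same bound holds for $c(t+h,x)-c(t,x)$. It then holds for $u(t,x+h)-u(t,x)$, where $u=c+\kappa s$, and also for $f(u)-c$.

Let $u^\e$ and $\tilde c$ be the mollifications of $u$ and $c$ in $x$ at scale $\e$. Then $u^\e$ takes values in $K$ and satisfies ($\mathcal V1$) with $E^\e=f(u^\e)-\tilde c$. Moreover $u^\e-u\to0$ in $L^2_{loc}$. Since $\mathcal F=\eta(u)$ when $s=\Theta(c)$, the inequality for $\mathcal F$ gives ($\mathcal V2$). Theorem \ref{crit} concludes the proof.
\end{proof}

\subsection{Counterexamples}\label{sec:counter}
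Neither half of ($\mathcal H_A2$) can be removed from Theorem \ref{main}(ii). In both examples below, $K$ is a square and the flux is decoupled, so the entropy solution is given by Kruzhkov's theory. We modify $B$ near $\pa K$ as in Remark \ref{rem}, so that ($\mathcal H_B2$) holds. This does not affect the profiles, which stay away from $\pa K$.

\emph{An inflection point.} On $K=[-2,2]^2$, take
\[
f(u,v)=\big((1-u^2)(1+2u),\ 5v\big),\qquad B=\begin{pmatrix}1&-1\\5+2u&1\end{pmatrix},\qquad\eta=\tfrac12(5u^2+v^2).
\]
The system is strictly hyperbolic, since $2-2u-6u^2<5$. The form $D^2\eta(B\xi,\xi)=5\xi_1^2+2u\xi_1\xi_2+\xi_2^2$ is positive definite on $K$. The functions $u^\e=\tanh(x/\e)$ and $v^\e=1-(u^\e)^2$ satisfy $\e B\,(u^\e_x,v^\e_x)^T=f(u^\e,v^\e)$, so they form a steady solution. Its limit is $(\sgn x,0)$. This jump violates Oleinik's chord condition, because $(1-u^2)(1+2u)<0$ for $-1<u<-\frac12$.

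\emph{Crossing eigenvalues.} On $K=[-3,3]^2$, take
\[
f(u,v)=(u^2,v^2),\qquad B=\begin{pmatrix}3&2\\2&3\end{pmatrix},\qquad\eta=u^2+v^2 .
\]
Both fields are genuinely nonlinear, and $(u^\e,v^\e)=(-2,1)\tanh(x/\e)$ is a steady solution. In the limit, the admissible shock in $u$ sustains the non-entropic jump $v=\sgn x$.

\end{document}
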